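\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newcommand{\A}{\mathbf{A}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\xs}{\mathbf{x}^\star}
\newcommand{\ta}{\tilde{\mathbf{a}}}
\newcommand{\tc}{\tilde{\mathbf{c}}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Qcs}{\mathcal{Q}^\star}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spa}{\mathrm{span}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Coherence Condition for Exact Recovery\\
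with Partial Support Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the noiseless recovery of a $k$-sparse vector from a support
estimate made of $g$ good and $b$ bad atoms. Herzet, Soussen, Idier and
Gribonval proved that Orthogonal Matching Pursuit (OMP), Orthogonal Least
Squares (OLS) and $\ell_p$ minimization, $p\in[0,1]$, all succeed when the
coherence of the dictionary satisfies $\mu<1/(2k-g+b-1)$, and that this bound
is sharp. We give a short and self-contained proof of their full result. The
direct part rests on the triangle inequality applied to one row of the Gram
matrix. Used on the coefficients of a projected atom, this inequality settles
OMP and OLS together. Used on a vector of the null space, it settles every
$p\in[0,1]$. No exact recovery condition, restricted isometry bound, matrix
inverse or eigenvalue is needed.
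\end{abstract}

\section{Introduction}

A sparse representation of $\y\in\R^m$ in a dictionary $\A\in\R^{m\times n}$
is a solution of $\A\x=\y$ with few nonzero entries. Finding the sparsest one
is hard in general \cite{Natarajan}. Two families of substitutes are in common
use: \emph{i)} the minimization of an $\ell_p$ cost; \emph{ii)} greedy
algorithms such as OMP \cite{Pati} and OLS \cite{Chen}.

An estimate $\Qc$ of the support is often available beforehand, for instance
from the previous frame of an image sequence \cite{Vaswani}. Both families can
exploit it. In the first, the entries indexed by $\Qc$ are left unpenalized:
\begin{equation}\tag{$P_{p,\Qc}$}\label{eq:P}
\min_{\x}\ \sum_{i\notin\Qc}|x_i|^p\quad\text{subject to }\A\x=\y .
\end{equation}
In the second, the iterations start from $\Qc$ instead of the empty set, which
defines OMP$_\Qc$ and OLS$_\Qc$.

Suppose that the sought vector has $k$ nonzero entries, and that $\Qc$ contains
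$g$ indices of its support and $b$ other indices. The main result of Herzet,
Soussen, Idier and Gribonval \cite{HSIG} is that all these procedures succeed
when the coherence $\mu$ of $\A$ satisfies
\begin{equation}\label{eq:mu}
\mu<\frac{1}{2k-g+b-1},
\end{equation}
and that they can all fail at equality. Their proof takes a different route
for each procedure, and each route goes through a general recovery criterion.

In this paper, we derive the same result directly from the definition of
$\mu$. The main step is to compare the correlation of two projected atoms with
the squared norm of one of them. Both quantities are controlled by the
$\ell_1$ norm of the same coefficient vector. That norm cancels in the
comparison, so the projection never has to be computed or estimated. The
resulting inequality also survives the normalization performed by OLS, so one
argument covers both greedy algorithms. The $\ell_p$ case takes a few more
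lines and does not depend on the greedy one.

Sections \ref{sec:not} and \ref{sec:oxx} fix the notations and recall the
algorithms. Section \ref{sec:main} states the theorems and relates our proof to
earlier ones. Sections \ref{sec:greedy} to \ref{sec:nec} contain the whole
proof. They use none of the cited results.

\section{Notations}\label{sec:not}

The columns $\av_1,\dots,\av_n$ of $\A$, called atoms, have unit Euclidean norm
$\|\cdot\|$, and $\mu\triangleq\max_{i\ne j}|\ip{\av_i}{\av_j}|$. For an index
set $\Sc$, we write $|\Sc|$ for its size, $\one_\Sc$ for its indicator vector
and $\A_\Sc$ for the matrix of the corresponding atoms. The all-one vector is
$\one$. For $p=0$, we let $|t|^0=1$ if $t\neq0$ and $|0|^0=0$.

Expanding $\ip{\av_l}{\A\z}=z_l+\sum_{t\neq l}\ip{\av_l}{\av_t}z_t$ gives, for
every $\z\in\R^n$ and every index $l$,
\begin{equation}\label{eq:row}
\bigl|\ip{\av_l}{\A\z}-z_l\bigr|\le\mu\,\bigl(\|\z\|_1-|z_l|\bigr).
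\end{equation}
This is the only property of the coherence that we need.

\section{OMP and OLS}\label{sec:oxx}

As in \cite{HSIG}, Oxx stands for either OMP or OLS. Oxx$_\Qc$ maintains an
active set $\Sc$, initially equal to $\Qc$. Let $\rv^\Sc$ and $\ta_i$ be the
orthogonal projections of $\y$ and $\av_i$ onto $\spa(\A_\Sc)^\perp$. Each
iteration appends to $\Sc$ an index $i\notin\Sc$ that maximizes
$|\ip{\av_i}{\rv^\Sc}|$ (OMP) or minimizes $\|\rv^{\Sc\cup\{i\}}\|$ (OLS). The
output is the least-squares fit of $\y$ supported on the final active set.

We use the common form of the two rules given in \cite{SGIH}. Set
\[
\tc_i\triangleq
\begin{cases}
\ta_i & \text{for OMP},\\
\ta_i/\|\ta_i\| & \text{for OLS},
\end{cases}
\]
with $\tc_i=\zero$ if $\ta_i=\zero$. For OMP,
$\ip{\av_i}{\rv^\Sc}=\ip{\tc_i}{\rv^\Sc}$. For OLS, Pythagoras' theorem gives
$\|\rv^{\Sc\cup\{i\}}\|^2=\|\rv^\Sc\|^2-\ip{\tc_i}{\rv^\Sc}^2$. Both algorithms
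therefore select an index $i\notin\Sc$ maximizing $|\ip{\tc_i}{\rv^\Sc}|$.

\section{Context and Main Results}\label{sec:main}

Let $\y=\A\xs$, where $\xs$ has support $\Qcs$ and $|\Qcs|=k$. Atoms indexed by
$\Qcs$ are good and the others are bad. Let $g\triangleq|\Qc\cap\Qcs|<k$,
$b\triangleq|\Qc\setminus\Qcs|$ and
\[
N\triangleq 2k-g+b=|\Qc|+2(k-g).
\]
Thus $|\Qc\cup\Qcs|=k+b$, and \eqref{eq:mu} reads $(N-1)\mu<1$. We keep the
convention of \cite{HSIG} that a tie between a good and a bad atom is resolved
in favor of the bad one.

\subsection{Result and earlier proofs for Oxx$_\Qc$}

For $\Qc=\emptyset$, the sufficiency of \eqref{eq:mu} is due to Tropp
\cite{Tropp} for OMP, and follows from \cite{SGIH} for OLS. The case $b=0$
appeared in \cite{HSIG12}. The general statement is the following.

\begin{theorem}[{\cite[Th.~3]{HSIG}}]\label{th:oxx}
If \eqref{eq:mu} holds, then Oxx$_\Qc$ selects the atoms of $\Qcs\setminus\Qc$
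in its first $k-g$ iterations, after which its output is $\xs$. Conversely, for
all $k>g\geq0$ and $b\geq0$, there are $\A$, $\xs$ and $\Qc$ with these
parameters such that $\mu=1/(2k-g+b-1)$ and Oxx$_\Qc$ selects a bad atom at its
first iteration.
\end{theorem}

In \cite{HSIG}, the direct part is reduced to the partial Exact Recovery
Condition of \cite{SGIH}. For OMP, that condition is checked by introducing
restricted isometry constants of the projected dictionary and estimating them
through four lemmas. For OLS, it is checked by a recursion on the coherence of
the normalized projected dictionary, followed by a theorem of Tropp.

Two other works are close to ours. Herzet, Dr\'emeau and Soussen \cite{HDS}
analyze OMP and OLS in parallel through the correlations between projected
atoms, a viewpoint that we share. They obtain finer conditions for decaying
coefficients, which contain the direct part of Theorem \ref{th:oxx} for $b=0$.
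Wang and Shim \cite{WangShim} give a short proof for OMP with $\Qc=\emptyset$
by treating the residual as a new sparse signal. In the informed setting, that
argument requires $\mu<1/(2k+2b-1)$ and so draws no benefit from $g$. For a
sharp guarantee on OMP$_\Qc$ in terms of restricted isometry constants, see
\cite{GeChen}.

Our proof, in Section \ref{sec:greedy}, has two classical ingredients. The
estimate \eqref{eq:diag} is a form of the usual bound on the inverse of a
diagonally dominant matrix \cite{Varah,Tropp}. Testing the residual against the
atom with the largest coefficient is standard for OMP, see, \emph{e.g.},
\cite{DET}. Our contribution is to combine them through the relative bound of
Lemma \ref{lem:key}, which replaces all the intermediate results of \cite{HSIG}
listed above.

\subsection{Result and earlier proofs for \eqref{eq:P}}

For $\Qc=\emptyset$, condition \eqref{eq:mu} goes back to
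\cite{DonohoElad,GN03} for $p\in\{0,1\}$ and to \cite{GN07} for intermediate
$p$. Its sharpness is due to Cai, Wang and Xu \cite{CWX}. The informed version
reads as follows.

\begin{theorem}[{\cite[Th.~5]{HSIG}}]\label{th:lp}
If \eqref{eq:mu} holds, then $\xs$ is the unique minimizer of \eqref{eq:P} for
every $p\in[0,1]$. Conversely, for all $k>g\geq0$ and $b\geq0$, there are $\A$,
$\xs$ and $\Qc$ with these parameters such that $\mu=1/(2k-g+b-1)$ and, for
every $p\in[0,1]$, $\xs$ is not the unique minimizer of \eqref{eq:P}.
\end{theorem}

The proof in \cite{HSIG} starts from the result for OMP$_\Qc$ and passes to a
truncated Null Space Property for $p=1$. It then reaches $p<1$ by an ordering
theorem built on \cite{GN07}. In Section \ref{sec:lp}, we go back instead to
the null-space argument of \cite{DonohoElad,GN03}. Once the null vector is
scaled to have largest magnitude $1$, the inequality $t\le t^p\le1$ on $[0,1]$
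takes the place of the ordering theorem.

Both converse parts are proved in Section \ref{sec:nec}. The dictionary is the
regular simplex of \cite{CWX,HSIG}, which we write in coordinates to avoid a
spectral decomposition.

\section{Sufficiency of \eqref{eq:mu} for OMP$_\Qc$ and OLS$_\Qc$}
\label{sec:greedy}

The direct part of Theorem \ref{th:oxx} comes down to a statement about one
iteration.

\begin{proposition}\label{prop:step}
Assume \eqref{eq:mu}. If the active set satisfies
$\Qc\subseteq\Sc\subsetneq\Qc\cup\Qcs$, then every index maximizing
$|\ip{\tc_i}{\rv^\Sc}|$ over $i\notin\Sc$ belongs to $\Qcs\setminus\Sc$.
\end{proposition}

Its proof relies on the following lemma, in which the projections are taken
with respect to $\Sc$.

\begin{lemma}\label{lem:key}
Let $\Sc$ be an index set and $s\ge1$ be such that $(|\Sc|+2s-1)\mu<1$. Then,
for every $i\notin\Sc$, we have $\ta_i\neq\zero$ and
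\begin{equation}\label{eq:key}
(2s-1)\,|\ip{\ta_i}{\ta_j}|<\|\ta_i\|^2\qquad\forall j\notin\Sc\cup\{i\}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Write $\ta_i=\A\z$, with $\z$ supported on $\Sc\cup\{i\}$ and $z_i=1$. By
\eqref{eq:row},
\[
|\ip{\av_l}{\ta_i}|\ge|z_l|-\mu\bigl(\|\z\|_1-|z_l|\bigr).
\]
The left-hand side is $0$ for $l\in\Sc$ and $\|\ta_i\|^2$ for $l=i$. Summing
over these $|\Sc|+1$ indices, we get
\begin{equation}\label{eq:diag}
\|\ta_i\|^2\ge(1-|\Sc|\mu)\,\|\z\|_1>(2s-1)\,\mu\|\z\|_1 .
\end{equation}
In particular, $\ta_i\ne\zero$. If $j\notin\Sc\cup\{i\}$, then $z_j=0$, and
\eqref{eq:row} gives $|\ip{\ta_i}{\ta_j}|=|\ip{\A\z}{\av_j}|\le\mu\|\z\|_1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:step}]
Let $\Rc\triangleq\Qcs\setminus\Sc$ and $s\triangleq|\Rc|$, so that
$1\le s\le k-g$. Since $|\Sc|+2s=k+b+s\le N$, Lemma \ref{lem:key} applies. For
both algorithms, it yields
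\begin{equation}\label{eq:c}
(2s-1)\,|\ip{\tc_l}{\tc_j}|<\|\tc_l\|^2
\qquad\text{for distinct }l,j\notin\Sc.
\end{equation}
For OMP, this is \eqref{eq:key}. For OLS, use \eqref{eq:key} with whichever of
$\ta_l$ and $\ta_j$ is shorter: it gives
$(2s-1)|\ip{\ta_l}{\ta_j}|<\|\ta_l\|\,\|\ta_j\|$.

The residual is $\rv^\Sc=\sum_{l\in\Rc}x^\star_l\ta_l=\sum_{l\in\Rc}u_l\tc_l$,
with all $u_l\neq0$. Choose $i\in\Rc$ maximizing $|u_i|\,\|\tc_i\|^2$, and
write this maximum as $(2s-1)M$. By \eqref{eq:c}, we have
$|u_l\ip{\tc_l}{\tc_j}|<M$ whenever $l\in\Rc$ and $j\notin\Sc\cup\{l\}$. Hence,
for every $j\notin\Sc\cup\Rc$,
\[
|\ip{\tc_j}{\rv^\Sc}|<sM=(2s-1)M-(s-1)M\le|\ip{\tc_i}{\rv^\Sc}|.
\]
No such $j$ can therefore be a maximizer.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the direct part of Theorem \ref{th:oxx}]
By Proposition \ref{prop:step}, each of the first $k-g$ iterations adds a new
index of $\Qcs$, so the active set becomes $\Qc\cup\Qcs$. Since $k+b\le N-1$,
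Lemma \ref{lem:key} applies with $s=1$ to any set of $k+b-1$ indices. It shows
that none of the $k+b$ active atoms lies in the span of the others. The
least-squares fit is thus unique, and equal to $\xs$.
\end{IEEEproof}

\section{Sufficiency of \eqref{eq:mu} for \eqref{eq:P}}\label{sec:lp}

\begin{IEEEproof}[Proof of the direct part of Theorem \ref{th:lp}]
Let $\xs+\vv$ be another feasible point, so that $\A\vv=\zero$ and
$\vv\neq\zero$. Rescaling $\xs$ and $\vv$ by a common factor, we may assume
that $\max_l|v_l|=1$. At an index attaining this maximum, \eqref{eq:row} reads
$1\le\mu(\|\vv\|_1-1)$. Together with $(N-1)\mu<1$, this gives $\|\vv\|_1>N$.
Since $|v_i|\le|v_i|^p\le1$ for all $i$,
\[
\sum_{i\notin\Qc\cup\Qcs}|v_i|^p\ \ge\ \|\vv\|_1-(k+b)\ >\ k-g\ \ge\
\sum_{i\in\Qcs\setminus\Qc}|v_i|^p .
\]
Using $|x_i^\star+v_i|^p\ge|x_i^\star|^p-|v_i|^p$ on $\Qcs\setminus\Qc$, and
$x^\star_i=0$ outside $\Qcs$, we conclude that
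\[
\sum_{i\notin\Qc}|x^\star_i+v_i|^p-\sum_{i\notin\Qc}|x^\star_i|^p
\ \ge\ \sum_{i\notin\Qc\cup\Qcs}|v_i|^p-\sum_{i\in\Qcs\setminus\Qc}|v_i|^p
\ >\ 0 .
\]
Thus $\xs+\vv$ has a strictly larger cost than $\xs$.
\end{IEEEproof}

\section{Worst-case necessity of \eqref{eq:mu}}\label{sec:nec}

One example serves for all the procedures.

\begin{IEEEproof}[Proof of the converse parts of Theorems \ref{th:oxx} and
\ref{th:lp}]
Let $\lambda\triangleq N/(N-1)$ and define the $N\times N$ dictionary
\[
\A\triangleq\sqrt{\lambda}\,\Bigl(\mathbf{I}-\frac1N\one\one^T\Bigr),
\qquad\text{so that}\qquad
\A^T\A=\lambda\Bigl(\mathbf{I}-\frac1N\one\one^T\Bigr).
\]
The atoms have unit norm, all their pairwise inner products equal $-1/(N-1)$,
and $\A\one=\zero$. Partition $\{1,\dots,N\}$ into a set $\Qc$ of size $g+b$
and two sets $\Uc$, $\Vc$ of size $k-g$. Let $\Qcs$ consist of $\Uc$ and $g$
elements of $\Qc$, and set $\xs\triangleq\one_{\Qcs}$.

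In \eqref{eq:P}, the vectors $\xs$ and $\xs-\one$ are both feasible. Outside
$\Qc$, they coincide with $\one_\Uc$ and $-\one_\Vc$, respectively. Both have
cost $k-g$ for every $p$, so $\xs$ is not the unique minimizer.

For Oxx$_\Qc$, let $\w\triangleq(\one_\Uc-\one_\Vc)/2$. The vector
$\xs-\w-\one/2$ is supported on $\Qc$, hence $\y-\A\w\in\spa(\A_\Qc)$. The
entries of $\w$ sum to zero, hence $\A^T\A\w=\lambda\w$, which vanishes on
$\Qc$. It follows that $\rv^\Qc=\A\w$, and that
$|\ip{\ta_i}{\rv^\Qc}|=|\ip{\av_i}{\rv^\Qc}|=\lambda/2$ for every
$i\notin\Qc$. Moreover, $\|\ta_i\|$ is the same for all $i\notin\Qc$, because
the Gram matrix is invariant under permutations of the atoms. All the atoms
outside $\Qc$ are therefore tied, for OMP as well as for OLS, and a bad atom of
$\Vc$ is selected.
\end{IEEEproof}

The atoms above lie in a hyperplane, so $\A$ may also be viewed as an
overcomplete $(N-1)\times N$ dictionary. As in the argument of \cite{HSIG}, the
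failure is not an artifact of the convention on ties. The $k$-sparse vector
$\one_{\Qc\cap\Qcs}-\one_\Vc$ produces the same residual as $\xs$, with the
roles of $\Uc$ and $\Vc$ exchanged. Any choice based on that residual is wrong
for one of the two vectors.

\section{Conclusions}

We proved that $\mu<1/(2k-g+b-1)$ is sufficient and worst-case necessary for
OMP$_\Qc$, OLS$_\Qc$ and \eqref{eq:P}, using only inequality \eqref{eq:row} and
one explicit dictionary. The theorems are those of \cite{HSIG}. The other
results of that paper, on the ordering of recovery criteria, on restricted
isometry constants and on reachable supports, turn out not to be needed for
them and were not revisited here.

The proof also explains why OMP and OLS share the same threshold. The
normalization of the projected atoms matters only in the passage from
\eqref{eq:key} to \eqref{eq:c}. That step is valid for
$\tc_i=\ta_i/\|\ta_i\|^\alpha$ with any $\alpha\in[0,2]$, since
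$\min(\|\ta_l\|,\|\ta_j\|)^2\le\|\ta_l\|^{2-\alpha}\|\ta_j\|^{\alpha}$.
Theorem \ref{th:oxx} thus holds for this whole family of selection rules, in
which OMP and OLS are the cases $\alpha=0$ and $\alpha=1$.

\end{document}
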